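\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Newt}{Newt}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Def}[1]{\textbf{#1}}

\title{Unimodal $h^*$-vectors from bounded dilates\\ of generalized permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

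\begin{document}
\maketitle

\begin{abstract}
The integer decomposition property does not force a lattice polytope to have a unimodal $h^*$-vector. Unimodality remains open for matroid polytopes and for the Newton polytopes of Schur polynomials, which are generalized permutohedra. We prove that there is an absolute constant $k_0$ such that $kP$ has a unimodal $h^*$-vector for every lattice generalized permutohedron $P$, of any dimension, and every integer $k\ge k_0$. This establishes the unimodality conjecture of De Loera, Haws and K\"oppe up to a bounded dilation. It also applies to the Newton polytopes of Schur, inflated symmetric Grothendieck, Schubert and Grothendieck polynomials. The main step is a Gaussian concentration inequality for the $h^*$-vector of $P$ itself.
\end{abstract}

\section{Introduction}

Many Newton polytopes in algebraic combinatorics are lattice generalized permutohedra, that is, lattice polytopes whose edges are parallel to vectors $\mathbf e_a-\mathbf e_b$. Matroid base polytopes belong to the same family. Every member of the family has the integer decomposition property (IDP).

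Bayer, Goeckner, Hong, McAllister, Olsen, Pinckney, Vega and Yip \cite{B} studied the Newton polytopes of Schur polynomials and of inflated symmetric Grothendieck polynomials. They proved that the reflexive polytopes in the Schur family have unimodal $h^*$-vectors, and observed that unimodality seems common among Newton polytopes of this kind. Both questions that motivated their work have since been answered. Gorenstein IDP polytopes have unimodal $h^*$-vectors \cite{APPS}, but Ferroni \cite{Fer} found IDP polytopes that do not. Outside the Gorenstein case, unimodality must therefore come from finer structure. For generalized permutohedra, the central problem is the following.

\begin{conjecture}[De Loera--Haws--K\"oppe \cite{DHK}]\label{conj}
The base polytope of every matroid has a unimodal $h^*$-vector.
\end{conjecture}

Work on this conjecture has concentrated on special families, such as matroids of rank two \cite{Fu} and wheels and whirls \cite{CF}. The closest results that apply to all matroids concern dilates. Brenti and Welker \cite{BW} showed that $h^*(kP)$ is unimodal for every lattice polytope $P$ once $k$ is large. Beck and Stapledon \cite{BS} showed that the threshold can be taken to depend only on $d=\dim P$. Higashitani \cite{Hig} and Jochemko \cite{Joc} obtained thresholds linear in $d$, which give log-concavity and real-rootedness, respectively.

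Our main result removes the dependence on the dimension.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that $h^*(kP)$ is unimodal for every lattice generalized permutohedron $P$ and every integer $k\ge k_0$.
\end{theorem}

We deduce this from a statement about the undilated polytope.

\begin{theorem}\label{conc}
Let $P$ be a lattice generalized permutohedron of dimension $d$, and put $\mu=\sum_j jh_j^*/\sum_jh_j^*$. For every $D\ge0$,
\[
\sum_{|j-\mu|\ge D}h_j^*\ \le\ 2\exp\Bigl(-\frac{D^2}{40000\,(d+1)}\Bigr)\sum_jh_j^* .
\]
\end{theorem}

The scale $\sqrt d$ is best possible, as the unit cube shows. We do not prove Conjecture~\ref{conj} itself, and our $k_0$ is large.

In Section~\ref{sec:step} we isolate the one feature of generalized permutohedra that we use, the unit step property, and prove that it makes volumes of slices vary slowly. Both theorems hold for every polytope with this property. In Section~\ref{sec:vol} we compare lattice point counts with volume, one coordinate at a time. Section~\ref{sec:h} turns that comparison into the two theorems.

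Two classical ideas enter. To first order, counting lattice points amounts to moving each facet outward by $1/2$; this is the first correction term in the Khovanskii--Pukhlikov formula \cite{KP}. To bound the effect of such a move, we adapt Knothe's proof of the Brunn--Minkowski inequality \cite{Kno}. Integrality conditions along a flag of coordinate projections, different from ours, were studied by Liu \cite{Liu}.

\section{Background}

\subsection{Ehrhart theory}

Let $P\subset\R^d$ be a lattice polytope of dimension $d\ge1$. Throughout, $n=d+1$. Let $L(t)$ and $L^\circ(t)$ count the lattice points in $tP$ and in its interior. The \Def{$h^*$-polynomial} $h^*(z)=\sum_{j=0}^dh_j^*z^j$ is defined by $\sum_{t\ge0}L(t)z^t=h^*(z)/(1-z)^n$. Its coefficients are nonnegative and sum to $d!\vol P$. For integers $t\ge1$ we have (see \cite{BR})
\begin{equation}\label{eq:ehr}
L(t)=\sum_jh_j^*\binom{t+d-j}{d},\qquad L^\circ(t)=\sum_jh_j^*\binom{t+j-1}{d}.
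\end{equation}
The definition also gives
\begin{equation}\label{eq:dil}
h_j^*(kP)=[z^{kj}]\ (1+z+\dots+z^{k-1})^n\,h^*(z).
\end{equation}
We write $\lin F$ for the linear space parallel to the affine hull of a polytope $F$.

\subsection{Generalized permutohedra and Newton polytopes}

A \Def{generalized permutohedron} in $\R^E$ is a polytope whose edges are parallel to vectors $\mathbf e_a-\mathbf e_b$. Equivalently, its normal fan coarsens the braid fan \cite{Pos}. The lattice ones are the base polytopes
\[
B(f)=\Bigl\{x:\ \sum_{a\in S}x_a\le f(S)\text{ for }S\subseteq E,\ \ \sum_{a\in E}x_a=f(E)\Bigr\}
\]
of integer-valued submodular functions with $f(\emptyset)=0$. We use the following form of the polymatroid intersection theorem.

\begin{theorem}[Edmonds \cite{Edm}]\label{edm}
Let $f,g$ be two such functions with $f(E)=g(E)$. If $f(S)+g(E\setminus S)\ge f(E)$ for all $S\subseteq E$, then $B(f)\cap B(g)$ contains a lattice point.
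\end{theorem}

The Newton polytope of a Schur polynomial is a permutohedron. Those of Schubert polynomials are generalized permutohedra \cite{FMS}. So are those of Grothendieck polynomials, after appending the coordinate $-\sum_ax_a$ \cite{CR}.

\begin{example}\label{ex:groth}
By \cite{B}, the Newton polytope of the inflated symmetric Grothendieck polynomial $G_{h,\lambda}(x_1,\dots,x_m)$ is the convex hull of the $S_m$-orbits of the partitions
\[
(\nu_1,\dots,\nu_r,\lambda_{r+1},\dots,\lambda_m),\qquad 0\le r\le m,
\]
for a certain partition $\nu\supseteq\lambda$. A functional with $c_1>\dots>c_r>0>c_{r+1}>\dots>c_m$ is maximized at the $r$th of these points. So the maximizer depends only on the relative order of $c_1,\dots,c_m,0$. Appending $-\sum_ax_a$ therefore gives a generalized permutohedron.
\end{example}

\subsection{Slices and volumes}

Let $H_i$ be the span of $\mathbf e_1,\dots,\mathbf e_i$. For $Y\subseteq\R^d$ and $z\in\R^{d-i}$, the \Def{slice} $Y_z$ consists of the points of $Y$ whose last $d-i$ coordinates are $z$. We regard it as a subset of $\R^i$ when convenient. The slice $Y_{y,z}$ also has $x_i=y$. A point has $0$-dimensional volume $1$.

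Let $f$ be a compactly supported piecewise polynomial function on $\R$. We write $f'$ for its ordinary derivative, which is defined off a finite set. We write $\TV(f')$ for the total variation of $f'$, jumps included. Thus $\sup|f'|\le\frac12\TV(f')$. If $a\le b$ are integers and $f$ is continuous on $[a,b]$, then
\begin{equation}\label{eq:trap}
\sum_{j=a}^bf(j)\le\int_a^bf+\frac{f(a)+f(b)}2+\frac18\TV(f').
\end{equation}
If $f$ is continuous outside $\Z+\frac12$, then
\begin{equation}\label{eq:mid}
\sum_{j\in\Z}f(j)\le\int_\R f+\frac18\TV(f').
\end{equation}
These are the trapezoid and midpoint rules. They follow by integrating by parts on unit intervals against $\frac12(y-j)(j+1-y)$ and $\frac12(\frac12-|y-j|)^2$.

Finally, let $K$ be a full-dimensional polytope with facet inequalities $\langle u_T,x\rangle\le b_T$. Scale each $u_T$ so that its first nonzero coordinate is $\pm1$, and put
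\[
\pi_T(K)=\frac{\partial}{\partial b_T}\log\vol K .
\]
By the Brunn--Minkowski inequality, $\log\vol K$ is a concave function of $(b_T)$.

\section{The unit step property}\label{sec:step}

\subsection{Definition and examples}

\begin{definition}
A $d$-dimensional lattice polytope $P\subset\R^d$ has the \Def{unit step property} if the following holds for every face $F$, including $P$, and every $i\in[d]$. If $\lin F\cap H_i\not\subseteq H_{i-1}$, then $F$ contains lattice points $v$ and $v+e$ such that $e\in H_i$ and the $i$th coordinate of $e$ is $1$.
\end{definition}

\begin{proposition}\label{gp}
Every lattice generalized permutohedron of positive dimension is lattice equivalent to a polytope with the unit step property.
\end{proposition}

\begin{proof}
Let $F$ be a face of the generalized permutohedron $P\subset\R^E$. The space $\lin F$ is spanned by vectors $\mathbf e_a-\mathbf e_b$. Hence $E$ is partitioned into blocks so that $\lin F$ consists of the vectors with sum zero on each block.

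Let $a\ne b$ lie in one block, and write $F=B(f)$. The number $f(S)+f(E\setminus S)-f(E)$ is the width of $F$ with respect to $\sum_{s\in S}x_s$. It is a nonnegative integer, and it is positive when $S$ separates $a$ from $b$. Theorem~\ref{edm} therefore applies to $F$ and $F+\mathbf e_b-\mathbf e_a$. So $F$ contains two lattice points differing by $\mathbf e_a-\mathbf e_b$.

Delete one coordinate from each block of $P$ and number the others $1,\dots,d$. This is a lattice equivalence onto a full-dimensional polytope. If $\lin F\cap H_i\not\subseteq H_{i-1}$, then the block of $F$ containing $i$ also contains an element $b$ that was deleted or is smaller than $i$. Take $e$ to be the image of $\mathbf e_i-\mathbf e_b$.
\end{proof}

\begin{example}\label{ex:chim}
Let $P$ have the unit step property, and let $\ell\ne0$ be an integral affine function that is nonnegative on $P$. Then the chimney
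\[
\{(x_0,x):x\in P,\ 0\le x_0\le\ell(x)\},
\]
with $x_0$ as first coordinate, also has the property. Indeed, each face is the bottom, the top or the whole of the chimney over a face $F$ of $P$. Unit steps in $F$ lift to the bottom and to the top. If $\ell$ does not vanish on $F$, there is a vertical unit step over some vertex of $F$.

Ferroni's counterexamples \cite{Fer} are iterated chimneys over a standard simplex, so they have the unit step property.
\end{example}

From now on $P$ denotes a polytope with the unit step property.

\begin{lemma}\label{integral}
\begin{enumerate}
\item[(a)] For integers $t\ge1$ and $z\in\Z^{d-i}$, all vertices of $(tP)_z$ are lattice points.
\item[(b)] The first nonzero coordinate of every primitive facet normal of $P$ is $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a face $F$, let $I(F)$ be the set of $j$ with $\lin F\cap H_j\not\subseteq H_{j-1}$. The unit steps form an integral echelon basis of $\lin F$, with pivots $1$ in the positions $I(F)$. So a point of $\aff(tF)$, or of $\lin F$, is integral as soon as its coordinates in $I(F)$ are.

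A vertex of $(tP)_z$ lies in some $tF$ with $\lin F\cap H_i=0$. All elements of $I(F)$ then exceed $i$, which proves (a).

Let $F$ be a facet with primitive normal $u$, whose first nonzero coordinate is $u_j$. Then $I(F)=[d]\setminus\{j\}$. Hence $\mathbf e_l-(u_l/u_j)\mathbf e_j$ is integral for all $l\ne j$, which proves (b).
\end{proof}

\subsection{Volumes of slices vary slowly}

Fix a face $G$ of $P$. For each facet $T$ of $G$, choose a function
\[
s_T(x,t)=tb_T-\langle u_T,x\rangle
\]
with integer coefficients such that $s_T(\cdot,1)$ is nonnegative on $G$ and vanishes there exactly on $T$. When $G=P$, we take $u_T$ primitive.

\begin{lemma}\label{growth}
Let $Y(t)$ be the set of $x\in tG$ for which the vector $(\min\{s_T(x,t),1\})_T$ lies in a fixed Borel set. Let $m$ be a Borel measure on $\R^d$ that is invariant under $\Z^d$. For integers $t>2n$,
\[
m(Y(t))\le\frac{t}{t-2n}\,m(Y(t-1)).
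\]
\end{lemma}

\begin{proof}
Triangulate $G$ using its vertices. Each $x\in tG$ is uniquely $\sum_v\lambda_v(x)v$, where the $\lambda_v\ge0$ sum to $t$ and are supported on a simplex of the triangulation. At most $n$ of them are nonzero.

Suppose $\lambda_v(x)>2$. Then $x-v\in(t-1)G$ has the same coefficients, except that $\lambda_v$ drops by $1$. If $s_T(v,1)=0$, then $s_T$ is unchanged. Otherwise $s_T(v,1)\ge1$, and $s_T$ exceeds $1$ both before and after. So $x\in Y(t)$ implies $x-v\in Y(t-1)$. Therefore
\[
(t-2n)\,m(Y(t))\le\sum_v\int_{Y(t)}(\lambda_v-2)_+\,dm\le\sum_v\int_{Y(t-1)}(\lambda_v-1)_+\,dm\le t\,m(Y(t-1)).\qedhere
\]
\end{proof}

Now fix $i\in[d]$ and $c\in\{0,\frac12\}$. Let $\zeta$ be either counting measure on $\Z^{d-i}$ or Lebesgue measure on $\R^{d-i}$. Until the end of Section~\ref{sec:vol}, $t$ is an integer and
\[
t\ge8n,\qquad \kappa=20n/t .
\]

\begin{definition}
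A \Def{cell} is a family of sets $X(r)\subseteq\aff(rG)$, $r=1,2,\dots$, obtained by imposing one of the conditions $s_T>c$, $s_T\ge c$ or $s_T=c$ for each facet $T$ of $G$. The choice is the same for all $r$, and at most one condition is an equation. The \Def{base} $F$ of the cell is $T$ if $s_T=c$ is imposed, and is $G$ if there is no equation.
\end{definition}

A cell satisfies $X(r)\subseteq rG$ and $X(r)+sF\subseteq X(r+s)$. Each slice $X(r)_z$ is a convex subset of a translate of $V=\lin F\cap H_i$. Fix any Lebesgue measure $\vol_V$ on $V$.

For a bounded convex set $C$ in a translate of $V$ and a nonzero $e\in V$, define the \Def{shadow}
\[
\sh_e(C)=\lim_{\delta\downarrow0}\delta^{-1}\vol_V\bigl(C\setminus(C-\delta e)\bigr).
\]
The quotient increases as $\delta$ decreases. If $C$ has empty interior, the shadow is zero. Otherwise it is the volume of the projection of $C$ along $e$, normalized so that $\vol_V(C+[0,s]e)=\vol_V(C)+s\sh_e(C)$.

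\begin{lemma}\label{shadow}
Let $X$ be a cell whose base contains lattice points $v$ and $v+e$ with $0\ne e\in V$. Then
\[
\int\sh_e(X(t)_z)\,d\zeta(z)\le\kappa\int\vol_V(X(t)_z)\,d\zeta(z).
\]
\end{lemma}

\begin{proof}
View $\vol_V$ as a multiple of Hausdorff measure of dimension $\dim V$. Then $m(Y)=\int\vol_V(Y_z)\,d\zeta(z)$ is invariant under $\Z^d$.

Put $s=\lfloor t/4n\rfloor\ge t/8n$. Since $X(t-s)+sv+[0,s]e\subseteq X(t)$, we have
\[
s\int\sh_e(X(t-s)_z)\,d\zeta(z)\le m(X(t)).
\]
Let $Y(r)=X(r)\setminus(X(r)-\delta e)$, where $\delta>0$ is so small that $\delta|\langle u_T,e\rangle|<\frac12$ for all $T$. By the last display, $m(Y(t-s))\le\delta\,m(X(t))/s$.

Membership in $Y(r)$ depends only on the numbers $\min\{s_T,1\}$, so Lemma~\ref{growth} applies. For $r>t-s\ge7t/8$ we have $r/(r-2n)\le\exp(3.2\,n/t)$. Hence
\[
m(Y(t))\le\exp(0.8)\,m(Y(t-s))\le\kappa\delta\,m(X(t)).
\]
Divide by $\delta$ and let $\delta\downarrow0$.
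\end{proof}

Applying this lemma twice, the second time on the boundary, bounds a second derivative.

\begin{proposition}\label{smooth}
Suppose that $W=\lin G\cap H_i$ is not contained in $H_{i-1}$. Let
\[
X=\{x\in\aff(tG):s_T(x,t)>c\text{ for all }T\}.
\]
Let $f_z(y)$ be the volume of $X_{y,z}$ with respect to a fixed Lebesgue measure on $W\cap H_{i-1}$. Then
\[
\int\TV(f_z')\,d\zeta(z)\le4\kappa^2\iint f_z(y)\,dy\,d\zeta(z).
\]
\end{proposition}

\begin{proof}
Normalize $\vol_W$ so that $\vol_W(X_z)=\int f_z$. Choose a unit step $e\in W$ in $G$ with $i$th coordinate $1$. Call a facet $T$ of $G$ \emph{upper} if $\langle u_T,e\rangle>0$ and \emph{lower} if $\langle u_T,e\rangle<0$. Order the facets arbitrarily.

For an upper or lower facet $T$, let $B_T$ be the $t$th member of the cell defined by
\begin{itemize}
\item $s_T=c$;
\item $s_{T'}\ge c$ for the later facets $T'$ of the same kind as $T$;
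\item $s_{T'}>c$ for all remaining facets $T'$.
\end{itemize}
Lines parallel to $e$ meet $X$ in open segments. The sets $B_T$ with $T$ upper partition the set of upper endpoints of these segments, and similarly for lower.

Each slice $(B_T)_z$ lies in a translate of $W_T=\lin T\cap H_i=W\cap u_T^\perp$. Let $\vol_T$ be the Lebesgue measure on $W_T$ obtained by projecting along $e$ onto $W\cap H_{i-1}$. Then $\sum_T\vol_T((B_T)_z)=2\sh_e(X_z)$, and Lemma~\ref{shadow} gives
\begin{equation}\label{eq:flux}
\sum_T\int\vol_T((B_T)_z)\,d\zeta\le2\kappa\iint f_z\,dy\,d\zeta .
\end{equation}

Let $\rho_{T,z}$ be the image of the measure $\vol_T$ on $(B_T)_z$ under the coordinate $x_i$. Integrating along lines parallel to $e$ shows that the distributional derivative of $f_z$ is
\[
\sum_{T\text{ lower}}\rho_{T,z}-\sum_{T\text{ upper}}\rho_{T,z}.
\]
If $W_T\subseteq H_{i-1}$, then $\rho_{T,z}$ is a point mass. It contributes a jump to $f_z$ and nothing to $f_z'$.

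Otherwise the face $T$ contains a unit step $e_T\in W_T$ with $i$th coordinate $1$. In this case $\rho_{T,z}$ has a density $\varphi_{T,z}$, given by the volumes of parallel sections of a convex set. The density is therefore unimodal. It is bounded by $\sh_{e_T}((B_T)_z)$, because projection along $e_T$ is injective on each section and preserves its volume. Thus
\[
\TV(\varphi_{T,z})\le2\sh_{e_T}((B_T)_z).
\]
The cell defining $B_T$ has base $T$, so Lemma~\ref{shadow} gives
\[
\int\TV(\varphi_{T,z})\,d\zeta\le2\kappa\int\vol_T((B_T)_z)\,d\zeta .
\]
Since $f_z'$ is a signed sum of the $\varphi_{T,z}$, the result follows from \eqref{eq:flux}.
\end{proof}

\section{Lattice points and volume}\label{sec:vol}

Put $S=\frac12\sum_T\pi_T(tP)$. By Lemma~\ref{integral}(b), the normals used to define $\pi_T$ are the primitive ones. We show that $\log L(t)$ and $\log L^\circ(t)$ are bounded above by $\log\vol(tP)+S$ and $\log\vol(tP)-S$, respectively, up to an error of order $d\kappa^2$.

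\subsection{Interior lattice points}

\begin{proposition}\label{open}
We have $L^\circ(t)\le\vol(tP)\exp(-S+d\kappa^2/2)$.
\end{proposition}

\begin{proof}
Let $R=\{x:s_T(x,t)>\frac12\text{ for all facets }T\text{ of }P\}$, and put
\[
N_i=\sum_{z\in\Z^{d-i}}\vol_i(R_z).
\]
Then $N_0=L^\circ(t)$ and $N_d=\vol R$.

For $z\in\Z^{d-i}$, the function $f_z(y)=\vol_{i-1}(R_{y,z})$ can jump only at a facet of $R_z$ parallel to $H_{i-1}$. Such a facet has an equation $s_T=\frac12$ in which the first nonzero coordinate of $u_T$ is the $i$th. That coordinate is $\pm1$, so all jumps occur in $\Z+\frac12$.

Now \eqref{eq:mid} and Proposition~\ref{smooth}, with $G=P$ and $c=\frac12$, give $N_{i-1}\le(1+\kappa^2/2)N_i$. Finally, $\vol R\le\vol(tP)\exp(-S)$ by concavity of $\log\vol$.
\end{proof}

\subsection{All lattice points}

Moving the facets outward would take us outside $tP$, where Lemma~\ref{growth} does not apply. We place the additional mass on the boundary instead.

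\begin{definition}
The \Def{padded volume} $\Phi(Q)$ of a polytope $Q\subset\R^i$ is defined recursively. Set $\Phi(\emptyset)=0$ and $\Phi(\R^0)=1$. If the last coordinate ranges over $[a,b]$ on $Q$, set
\[
\Phi(Q)=\int_a^b\Phi(Q_y)\,dy+\frac{\Phi(Q_a)+\Phi(Q_b)}2 .
\]
\end{definition}

By induction, $\Phi(Q)\ge1$ for nonempty $Q$. Also, $\Phi(Q)$ depends continuously on the right-hand sides of a fixed system of inequalities for $Q$, as long as $Q$ stays nonempty. In particular, $y\mapsto\Phi(Q_y)$ is continuous on $[a,b]$.

\begin{example}
For the triangle $Q=\{x_1,x_2\ge0,\ x_1+x_2\le t\}$ we have $\Phi(Q_y)=t-y+1$. Hence $\Phi(Q)=\binom{t+2}2$, which is its number of lattice points.
\end{example}

\begin{lemma}\label{pad}
We have $L(t)\le\Phi(tP)\exp(d\kappa^2/2)$.
\end{lemma}

\begin{proof}
Put $M_i=\sum_{z\in\Z^{d-i}}\Phi((tP)_z)$, so that $M_0=L(t)$ and $M_d=\Phi(tP)$. Fix $i\ge1$, and let $f_z(y)=\Phi((tP)_{y,z})$. We first write $f_z$ as a nonnegative combination of the functions in Proposition~\ref{smooth}.

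Expanding the recursion expresses $f_z(y)$ as a sum over all ways of marking each index $j<i$ as \emph{free}, \emph{minimal} or \emph{maximal}. For a given marking, consider the points $x\in(tP)_{y,z}$ at which every non-free $x_j$ is minimal or maximal, as marked, among the points of $tP$ with the same later coordinates. Projection to the free coordinates is injective on this set. The marking contributes the volume of the projection, multiplied by $\frac12$ for each non-free index.

Whether $x_j$ is minimal or maximal depends only on the tangent cone of $tP$ at $x$. It therefore depends only on the face $tG$ containing $x$ in its relative interior. The slice of that relative interior at $(y,z)$ is empty or open in a translate of $\lin G\cap H_{i-1}$. On this slice, the projection to the free coordinates multiplies volume by a constant, possibly zero, that does not depend on $y$ or $z$. Hence
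\[
f_z=\sum_Gw_Gf_{G,z},
\]
where $f_{G,z}(y)$ is the volume of the slice just described, and the $w_G\ge0$ do not depend on $y$ or $z$.

If $\lin G\cap H_i\subseteq H_{i-1}$, then $f_{G,z}$ vanishes outside a single point and does not affect $f_z'$. For every other $G$, Proposition~\ref{smooth} applies with $c=0$. Therefore
\[
\sum_z\TV(f_z')\le4\kappa^2\sum_z\int f_z\le4\kappa^2M_i .
\]
If $(tP)_z$ is nonempty, the range of $x_i$ on it has integer endpoints by Lemma~\ref{integral}(a), and $f_z$ is continuous on that range. So \eqref{eq:trap} gives $M_{i-1}\le(1+\kappa^2/2)M_i$.
\end{proof}

It remains to compare padded volume with volume. For a full-dimensional polytope $K\subset\R^i$, put
\[
\mathcal E(K)=\frac2{\vol K}\sum_{j=1}^i\int_{\R^{i-j}}\sup_y\Bigl|\frac{\partial}{\partial y}\vol_{j-1}(K_{y,z})\Bigr|\,dz .
\]
The next lemma holds for arbitrary polytopes.

\begin{lemma}\label{knothe}
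Let $K\subset\R^i$ be a full-dimensional polytope with facet inequalities $\langle u_T,x\rangle\le b_T$, scaled so that the first nonzero coordinate of each $u_T$ is $\pm1$. Let $Q$ be a nonempty polytope on which $\langle u_T,x\rangle\le b_T'$ for all $T$. Then
\[
\log\Phi(Q)\le\log\vol K+\sum_T\pi_T(K)\bigl(b_T'+\tfrac12-b_T\bigr)+\mathcal E(K).
\]
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let the last coordinate range over $[y_0,y_1]$ on $K$ and over $[a,b]$ on $Q$. Put
\[
p(y)=\frac{\vol_{i-1}(K_y)}{\vol K},\qquad \eta=\sup|p'| .
\]
Then $p$ is a unimodal probability density, and $\mathcal E(K)=2\eta+\int\mathcal E(K_y)p(y)\,dy$.

Call $T$ \emph{horizontal} if $u_T=\pm\mathbf e_i$. For all but finitely many $y$, the facets of $K_y$ come from distinct non-horizontal facets $T$ of $K$, and their right-hand sides are $b_T-u_{T,i}y$. Set $\pi_T(K_y)=0$ when $T$ gives no facet of $K_y$. For non-horizontal $T$,
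\[
\int\pi_T(K_y)p(y)\,dy=\pi_T(K),\qquad\text{and}\qquad \frac{p'(y)}{p(y)}=-\sum_T\pi_T(K_y)u_{T,i}.
\]
For $w\in[a,b]$, the induction hypothesis applied to $K_y$ and $Q_w$ gives
\begin{equation}\label{eq:ind}
\log\Phi(Q_w)\le\log\vol_{i-1}(K_y)+\sum_T\pi_T(K_y)\bigl(b_T'+\tfrac12-b_T\bigr)+(w-y)\frac{p'(y)}{p(y)}+\mathcal E(K_y).
\end{equation}

Let $J=[a-\frac12,b+\frac12]$. For $s\in J$, let $\bar s$ be the point of $[a,b]$ nearest to $s$. Then $\int_J\Phi(Q_{\bar s})\,ds=\Phi(Q)$. So there is an increasing $C^1$ bijection $\tau:[y_0,y_1]\to J$ with
\[
\Phi(Q_{\overline{\tau(y)}})\,\tau'(y)=\Phi(Q)\,p(y).
\]
Take logarithms, use \eqref{eq:ind} with $w=\overline{\tau(y)}$, and integrate against $p$. The result is
\[
\log\Phi(Q)\le\log\vol K+\sum_{T\text{ not horizontal}}\pi_T(K)\bigl(b_T'+\tfrac12-b_T\bigr)+\mathcal E(K)-2\eta+I,
\]
where $I=\int\bigl[p'(\bar\tau-y)+p\log\tau'\bigr]\,dy$.

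Put $r=\tau-\bar\tau$ and $\psi(v)=v-1-\log v\ge0$. Integration by parts gives
\[
I=p(y_1)\bigl(b+\tfrac12-y_1\bigr)+p(y_0)\bigl(y_0-a+\tfrac12\bigr)+\int\bigl[-p'r-p\,\psi(\tau')\bigr]\,dy .
\]
If $p(y_1)>0$, then $x_i\le y_1$ defines a horizontal facet $T$, with $\pi_T(K)=p(y_1)$ and $b\le b_T'$. The same reasoning applies at $y_0$. So the first two terms are at most the contribution of the horizontal facets to the asserted bound.

It remains to show that the last integral is at most $2\eta$. Its integrand is nonpositive off the set $U=\{r\ne0\}$. We have $|r|\le\frac12$ and $\int_U\tau'=1$. Since $p$ is unimodal, the part of $U$ where $p<\eta$ contributes at most
\[
\frac12\int_{p<\eta}|p'|\le\eta .
\]
Where $p\ge\eta$, use the inequality $\psi(v)\ge\log(1+\lambda)-\lambda v$ with $\lambda=\eta/p\le1$. It gives $p\,\psi(\tau')\ge\eta/2-\eta\tau'$. The integrand there is thus at most $\eta\tau'$, and this part of $U$ also contributes at most $\eta$.
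\end{proof}

\begin{theorem}\label{product}
If $P$ has the unit step property and $t\ge8n$ is an integer, then
\[
L(t)\,L^\circ(t)\le\vol(tP)^2\exp\bigl(2000\,dn^2/t^2\bigr).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{smooth} with $G=P$, $c=0$ and $\zeta$ equal to Lebesgue measure. Since $\sup|f'|\le\frac12\TV(f')$, it gives $\mathcal E(tP)\le4d\kappa^2$. Lemma~\ref{knothe} with $K=Q=tP$, together with Lemma~\ref{pad}, now gives
\[
L(t)\le\vol(tP)\exp\bigl(S+\tfrac92d\kappa^2\bigr).
\]
Multiply this by the bound in Proposition~\ref{open}. The terms $\pm S$ cancel, and $5d\kappa^2=2000\,dn^2/t^2$.
\end{proof}

\section{$h^*$-polynomials}\label{sec:h}

\subsection{Concentration}

Let $Z$ be the random variable that takes the value $j$ with probability proportional to $h_j^*$, and let $\mu=\E Z$.

\begin{theorem}\label{conc2}
If $P$ has the unit step property, then for all $D\ge0$,
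\[
\Prob(|Z-\mu|\ge D)\le2\exp\Bigl(-\frac{D^2}{40000\,n}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $t\ge8n$ be an integer and put $\theta=d/t$. By \eqref{eq:ehr},
\[
\frac{L(t)}{\vol(tP)}=\E\prod_{l=1}^d\Bigl(1+\frac{l-Z}t\Bigr),\qquad
\frac{L^\circ(t)}{\vol(tP)}=\E\prod_{l=1}^d\Bigl(1-\frac{l-Z}t\Bigr).
\]
We have $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$. So the two products are at least $\exp(\pm\theta(n/2-Z)-d\theta^2)$, respectively. Since $n\le2d$, Theorem~\ref{product} gives
\[
\E e^{\theta(Z-\mu)}\cdot\E e^{-\theta(Z-\mu)}\le\exp(Cn\theta^2),\qquad C=5000 .
\]
Each factor on the left is at least $1$ by Jensen's inequality, so each is at most $\exp(Cn\theta^2)$. Therefore
\[
\Prob(|Z-\mu|\ge D)\le2\exp(-\theta D+Cn\theta^2).
\]
We may assume $0<D\le d$. Take $t=\lceil2Cnd/D\rceil\ge8n$. Then $D/4Cn\le\theta\le D/2Cn$, and the exponent is at most $-D^2/8Cn$.
\end{proof}

\subsection{Unimodality}

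By \eqref{eq:dil}, dilation adds independent noise to $Z$. Let $N$ be a sum of $n$ independent variables, each uniform on $\{0,\dots,k-1\}$. Put
\[
\sigma^2=\frac{n(k^2-1)}{12},\qquad \beta(x)=\Prob(N-\E N=x)\quad(x\in\Z-\E N).
\]
The sequence $\beta$ is symmetric. It is also log-concave, being a convolution of log-concave sequences. Write $\Delta\beta(x)=\beta(x+1)-\beta(x)$ and $\Delta^2\beta(x)=\beta(x+1)-2\beta(x)+\beta(x-1)$.

\begin{lemma}\label{noise}
There are absolute constants $a,A,n_0>0$ such that the following hold for all $n\ge n_0$ and $k\ge2$.
\begin{enumerate}
\item[(a)] $|\Delta\beta|\le A\sigma^{-2}$ and $|\Delta^2\beta|\le A\sigma^{-3}$ everywhere.
\item[(b)] $\Delta^2\beta(x)\le-a\sigma^{-3}$ for $|x|\le\sigma/2$.
\item[(c)] $\Delta\beta(x)\le-a\sigma^{-2}\exp(-20x^2/\sigma^2)$ for $\sigma/10\le x\le\sigma\sqrt{n/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A centered summand has characteristic function $\sin(k\theta/2)/(k\sin(\theta/2))$. For $|\theta|\le2\pi/k$, its absolute value is at most $\exp(-c_0k^2\theta^2)$, with $c_0>0$ absolute. For $2\pi/k\le|\theta|\le\pi$, it is at most $\pi/(k|\theta|)\le\frac12$.

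Apply Fourier inversion and substitute $u=\sigma\theta$. In the formulas for $\sigma\beta$, $\sigma^2\Delta\beta$ and $\sigma^3\Delta^2\beta$, the second range of $\theta$ contributes $O(n^{3/2}2^{-n})$. Dominated convergence applies on the first range. Hence these three quantities differ by $o(1)$ from the standard normal density and its first two derivatives at $x/\sigma$. The error tends to zero as $n\to\infty$, uniformly in $k$ and $x$. This proves (a) and (b).

It also gives $\beta(x+1)\le(1-a_1/\sigma)\beta(x)$ at the first point $x\ge\sigma/10$, with $a_1>0$ absolute. By log-concavity, the same holds at all larger $x$. Summing a geometric series gives
\[
-\Delta\beta(x)\ge\frac{a_1}{\sigma}\,\beta(x)\ge\frac{a_1^2}{\sigma^2}\,\Prob(N-\E N\ge x).
\]
Split the summands into $r=\lceil8x^2/\sigma^2\rceil\le n$ groups, each of size at least $n/2r$. Each centered group sum is symmetric, and its fourth moment is at most three times its squared variance. By the Paley--Zygmund inequality, it is at least half its standard deviation with probability at least $3/32$. If this happens in every group, then $N-\E N\ge\sigma\sqrt{r/8}\ge x$. So
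\[
\Prob(N-\E N\ge x)\ge(3/32)^r\ge\tfrac3{32}\exp(-20x^2/\sigma^2),
\]
which proves (c).
\end{proof}

\begin{theorem}\label{main2}
There is an absolute constant $k_0$ such that $h^*(kP)$ is unimodal whenever $P$ has the unit step property and $k\ge k_0$ is an integer.
\end{theorem}

\begin{proof}
In each fixed dimension there is a threshold that works for all lattice polytopes \cite{BS}. So we may assume $n\ge n_0$.

Put $Z_0=Z-\mu$ and $g(y)=\E\,\beta(y-Z_0)$ for $y\in\Z-\mu-\E N$. By \eqref{eq:dil}, $h^*(kP)$ is proportional to a subsequence of $g$. It therefore suffices to show that $g$ is unimodal. Theorem~\ref{conc2} says that
\begin{equation}\label{eq:tail}
\Prob(|Z_0|\ge D)\le2\exp(-\omega D^2/\sigma^2),\qquad \omega=\frac{k^2-1}{480000}.
\end{equation}
Below, each requirement that $k$ be large involves only $a$ and $A$.

First let $|y|\le\sigma/4$, and put $\varepsilon=\Prob(|Z_0|>\sigma/4)\le2\exp(-\omega/16)$. By Lemma~\ref{noise}(a) and (b),
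\[
\sigma^3\Delta^2g(y)\le-a(1-\varepsilon)+A\varepsilon<0
\]
for large $k$.

Next let $\sigma/5\le y\le n$, and put $u=y/\sigma\ge\frac15$. For large $k$, the event $|Z_0|<y/2$ has probability at least $\frac12$. On this event, $y-Z_0$ lies between $\sigma/10$ and $3y/2$. Moreover $3y/2\le\sigma\sqrt{n/8}$ when $k\ge15$. Lemma~\ref{noise}(a) and (c), together with \eqref{eq:tail}, give
\[
\sigma^2\Delta g(y)\le-\frac a2\exp(-45u^2)+2A\exp(-\omega u^2/4).
\]
For large $k$, this is negative for all $u\ge\frac15$.

Finally, if $y>n$, then $y-Z_0>0$ always, and so $\Delta g(y)\le0$.

Thus $g(y)\ge g(y+1)$ for $y\ge\sigma/5$. By symmetry, $g(y)\ge g(y-1)$ for $y\le-\sigma/5$. On the range $|y|\le\sigma/4$ the differences of $g$ decrease, and this range overlaps both of the others once $\sigma\ge40$. Hence $g$ is unimodal.
\end{proof}

Theorems~\ref{main} and~\ref{conc} now follow from Proposition~\ref{gp} and Theorems~\ref{conc2} and~\ref{main2}; the case of a point is trivial.

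\begin{corollary}
For every integer $k\ge k_0$, the following polytopes have unimodal $h^*$-vectors.
\begin{enumerate}
\item[(a)] The $k$th dilate of the base polytope of any matroid.
\item[(b)] $\Newt(s_{k\lambda})$ and $\Newt(G_{kh,k\lambda})$, for all $\lambda$ and $h$, in any number of variables.
\item[(c)] The $k$th dilate of the Newton polytope of any Schubert or Grothendieck polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
For (b), use Example~\ref{ex:groth} and the identities $\Newt(s_{k\lambda})=k\Newt(s_\lambda)$ and $\Newt(G_{kh,k\lambda})=k\Newt(G_{h,\lambda})$ from \cite{B}. In every case the polytope is lattice equivalent to the $k$th dilate of a lattice generalized permutohedron.
\end{proof}

\begin{remark}
Some dilation is necessary in Theorem~\ref{main2}, since Ferroni's non-unimodal polytopes have the unit step property (Example~\ref{ex:chim}). In Theorem~\ref{conc2}, the hypothesis cannot be replaced by IDP. The reflexive simplex with vertices $\mathbf e_1,\dots,\mathbf e_d,-\sum_j\mathbf e_j$ has IDP, and its $h^*$-vector is $(1,\dots,1)$.
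\end{remark}

\section{Conclusion}

We have shown that the $h^*$-vector of a lattice generalized permutohedron is concentrated on a window of width $O(\sqrt d)$, with Gaussian tails. As a result, one dilation factor produces unimodality for all of these polytopes in all dimensions. The proof uses only the unit step property.

The least admissible $k_0$ in Theorem~\ref{main} remains unknown. The value $k_0=1$ would settle Conjecture~\ref{conj}, as well as unimodality for the Newton polytopes of all Schur polynomials. By Ferroni's examples, a proof of that statement would have to use more than the unit step property. It would also be interesting to know whether $k_0=2$ suffices in Theorem~\ref{main2}.

\end{document}
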